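\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\L{\mathcal{L}}
\def\pp{\mathsf{T}}
\def\id{{\rm id}}
\def\eps{\varepsilon}

\begin{document}

\title{The optimal probability of blow-up under transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli, Galeati and Luo proved that transport noise delays blow-up for a class of nonlinear PDEs on the torus, provided that it is spread over sufficiently many modes. We show that every noise of their form has this effect once its intensity $\nu$ exceeds a threshold independent of the spectrum $\theta$. For dissipation $(-\Delta)^\alpha$, the exceptional event is common to all the initial data considered and has probability at most $\exp(-c\nu/\sup_k\theta_k^2|k|^{-2\alpha})$. For the Keller--Segel, Fisher--KPP and Kuramoto--Sivashinsky equations the bound holds on the whole time axis. Among noises with frequencies at most $N$, the resulting exponent $\nu N^{d+2\alpha}$ is optimal, jointly in $\nu$ and $N$, and no noise of this form gives probability zero in general. The lower bounds rest on a small ball estimate for stochastic flows of diffeomorphisms.
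\end{abstract}

\section{Introduction}

Many parabolic models develop singularities because the solution concentrates faster than diffusion can spread it. Incompressible stirring works against concentration, and it is known to suppress blow-up both when it is deterministic \cite{KX,IXZ} and when it is random \cite{FL,FGL}. In the random case the conclusion holds outside an event of small probability. This paper determines which noises of the standard Fourier form have this effect, and how small the exceptional event can be made.

On $\T^d=\R^d/\Z^d$, $d\ge2$, consider the possibly vector valued equation
\begin{equation}\label{PDE}
\partial_tu=-\Lambda^{2\alpha}u+F(u),\qquad u|_{t=0}=u_0\in L^2(\T^d),
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$ and $\alpha\ge1$. Flandoli, Galeati and Luo add to it a transport noise of intensity $\nu$ and spectrum $\theta$. Their main result \cite[Theorem 1.4]{FGL} says that, for $T,\eps>0$ and suitable $\nu$, \emph{there exists} $\theta$ for which the life time is at least $T$ with probability greater than $1-\eps$. The proof uses the scaling limit $\|\theta\|_{\ell^\infty}\to0$ of Galeati \cite{Gal}. For the 2D Keller--Segel system, the same authors later bounded the probability of blow-up by arbitrary powers of $\|\theta\|_{\ell^\infty}$, with constants growing in $\nu$ \cite{FGL2}. Large deviations in the scaling limit are studied in \cite{GL}. The method has been carried over to reaction--diffusion systems \cite{A1,AKT} and to the 3D Navier--Stokes equations in velocity form \cite{A2}, always with a specially chosen spectrum.

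For a fixed noise, enhanced dissipation for the linear equation was proved in \cite{GY,LTZ,CHV}. In the nonlinear setting, Kong and Tawri \cite{KT} recently treated the Keller--Segel system on $\T\times\R$ with a stochastic Couette flow of intensity $\nu$. They bound the probability of blow-up by $Ce^{-c\nu^\beta}$ for some $\beta\le1/4$, and show that it can be positive for every $\nu\ge1$. We are not aware of earlier upper and lower bounds of matching order.

\subsection{Some examples}

We write $\|\cdot\|$ for the $L^2$-norm, $\bar u=\int_{\T^d}u\,\d x$ and $u^\circ=u-\bar u$. The three models of \cite{FGL} are the Keller--Segel, Fisher--KPP and Kuramoto--Sivashinsky equations, which correspond respectively to
\begin{align}
F(u)&=-\nabla\cdot\big(u\nabla(-\Delta)^{-1}u^\circ\big), &&\alpha=1,\ d=2,3;\label{KS}\\
F(u)&=u^2-u, &&\alpha=1,\ d=2,3;\label{FKPP}\\
F(u)&=-\Delta u-\tfrac12|\nabla u|^2, &&\alpha=2,\ d=2.\label{KSE}
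\end{align}
To test optimality for all $d\ge2$ and $\alpha\ge1$ we add the elementary example
\begin{equation}\label{toy}
F(u)=\|u^\circ\|\,u^\circ .
\end{equation}

\subsection{The model, hypotheses and main results}

The noise is that of \cite{FGL}. Let $\Z^d_0=\Z^d\setminus\{0\}$, and let $\Theta$ be the set of real sequences $(\theta_k)_{k\in\Z^d_0}$ which depend only on $|k|$ and satisfy $\|\theta\|_{\ell^2}=1$. Their support may be infinite. Let $a_{k,1},\dots,a_{k,d-1}$ be an orthonormal basis of $k^\perp$, with $a_{-k,i}=a_{k,i}$, and set
\[
\eta(t,x)=\sqrt{C_d\nu}\sum_{k,i}\theta_k\sigma_{k,i}(x)W^{k,i}_t,\qquad \sigma_{k,i}(x)=a_{k,i}e^{2\pi{\rm i}k\cdot x},\qquad C_d=\frac d{d-1}.
\]
The complex Brownian motions satisfy $(W^{k,i})^*=W^{-k,i}$ and $[W^{k,i},W^{l,j}]_t=2t\delta_{k,-l}\delta_{i,j}$, the star denoting conjugation. We study the Stratonovich equation
\begin{equation}\label{SPDE}
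\d u=\big[-\Lambda^{2\alpha}u+F(u)\big]\d t+\circ\,\d\eta\cdot\nabla u,\qquad u|_{t=0}=u_0,
\end{equation}
and denote by $\tau=\tau(u_0,\nu,\theta)$ its maximal time of existence in $L^2$. The structural assumptions on $F$ are also taken from \cite{FGL}.

\begin{hypothesis}
\begin{itemize}
\item[\rm(H1)] $F:H^{\alpha'}\to H^{-\alpha}$ is continuous for some $\alpha'\in(0,\alpha)$, and for some $\beta_1\ge0$,
\[\|F(u)\|_{H^{-\alpha}}\lesssim(1+\|u\|^{\beta_1})(1+\|u\|_{H^\alpha}).\]
\item[\rm(H2)] $|\<F(u),u\>|\lesssim(1+\|u\|^{\beta_2})(1+\|u\|_{H^\alpha}^{\gamma_2})$ for some $\beta_2\ge0$, $\gamma_2\in(0,2)$.
\item[\rm(H3)] For some $\gamma_3\in(0,2)$, $\beta_3\ge2-\gamma_3$ and $\kappa_3\in[0,2-\gamma_3]$,
\[|\<u-v,F(u)-F(v)\>|\lesssim\|u-v\|^{\beta_3}\|u-v\|_{H^\alpha}^{\gamma_3}\big(1+\|u\|_{H^\alpha}^{\kappa_3}+\|v\|_{H^\alpha}^{\kappa_3}\big).\]
\end{itemize}
\end{hypothesis}

The fourth hypothesis of \cite{FGL} concerns a PDE with enhanced viscosity. We use in its place the ordinary differential equation
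\begin{equation}\label{ODE}
\dot y=f(y),\qquad y(0)=\bar u_0,
\end{equation}
where $f(y)$ is the mean of $F$ evaluated at the constant function $y$. By (H1) and (H3), $f$ is continuous and locally one-sided Lipschitz, so \eqref{ODE} has a unique maximal solution. The spectrum enters our estimates only through
\[
q(\theta)=\sup_{k}\frac{\theta_k^2}{|k|^{2\alpha}}\le\|\theta\|_{\ell^\infty}^2\le1 .
\]

\begin{theorem}\label{thm-main}
Assume (H1)--(H3). Let $T>0$ and let $\K\subset L^2$ be a bounded set such that
\begin{itemize}
\item[\rm(A)] the solutions of \eqref{ODE}, $u_0\in\K$, exist and are uniformly bounded on $[0,T]$.
\end{itemize}
Given $\delta\in(0,T)$, there are $\nu_0,c>0$ with the following property. For \emph{every} $\nu\ge\nu_0$ and \emph{every} $\theta\in\Theta$ there is an event $G$ with
\begin{equation}\label{bound}
\P(G^c)\le\exp\big(-c\nu/q(\theta)\big)
\end{equation}
such that, for each $u_0\in\K$, almost surely on $G$,
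\[
\tau(u_0,\nu,\theta)>T\qquad\text{and}\qquad\sup_{t\in[\delta,T]}\|u(t)-y(t)\|\le\delta .
\]
\end{theorem}

The same bound holds on an infinite horizon under two further conditions, which are satisfied in all the examples. They allow the constant states to be unstable for \eqref{PDE}, as happens for \eqref{KS} with large mass.

\begin{theorem}\label{thm-global}
Assume (H1)--(H3), let $\K\subset L^2$ be bounded, and suppose that:
\begin{itemize}
\item[\rm(B1)] for each $R$ there is $C_R$ such that $\|F(u)-f(\bar u)\|_{H^{-\alpha}}\le C_R\|\Lambda^\alpha u\|$ whenever $\|u\|\le R$;
\item[\rm(B2)] there are $\gamma,R_0>0$ such that $|y(t)|\le R_0$ whenever $\dot y=f(y)+g$ on $[0,t]$, $\int_0^t|g|\,\d s\le\gamma$, and $y(0)=\bar u_0$ for some $u_0\in\K$.
\end{itemize}
Given $\lambda>0$, there are $\nu_0,c>0$ with the following property. For every $\nu\ge\nu_0$ and $\theta\in\Theta$ there is an event $G$ satisfying \eqref{bound} such that, for each $u_0\in\K$, almost surely on $G$,
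\[
\tau(u_0,\nu,\theta)=\infty\qquad\text{and}\qquad\|u^\circ(t)\|\le2e^{-\lambda t}\|u_0^\circ\|\quad\text{for all }t\ge0 .
\]
\end{theorem}

One might hope that some noise, perhaps with infinitely many modes, removes the exceptional event altogether. The next theorem rules this out, quantitatively.

\begin{theorem}\label{thm-lower}
Consider either \eqref{FKPP} with $d=3$, or \eqref{toy} with any $d\ge2$, $\alpha\ge1$. For every $T>0$ there are $C>0$ and a smooth $u_0$, with $\K=\{u_0\}$ satisfying the assumptions of Theorem \ref{thm-global}, such that
\[
\P\big(\tau(u_0,\nu,\theta)<T\big)\ge\tfrac12\exp\big(-C\nu N^{d+2\alpha}\big)
\]
for all $\nu>0$, $\theta\in\Theta$ and integers $N\ge0$ with $\nu\sum_{|k|>N}\theta_k^2\le1$. In particular, this probability is positive for all $\nu$ and $\theta$, and it is at least $1/2$ when $\nu\le1$.
\end{theorem}

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm-lower}, let $\theta^N\in\Theta$ be proportional to ${\bf 1}_{\{N/2\le|k|\le N\}}$. There are $\nu_0,c,C>0$ such that, for all $\nu\ge\nu_0$ and all integers $N\ge1$,
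\[
e^{-C\nu N^{d+2\alpha}}\le\P\big(\tau(u_0,\nu,\theta^N)<T\big)\le\P\big(\tau(u_0,\nu,\theta^N)<\infty\big)\le e^{-c\nu N^{d+2\alpha}} .
\]
The lower bound holds for every $\theta\in\Theta$ supported in $\{|k|\le N\}$. For each fixed $\theta$ of finite support, $-\log\P(\tau<\infty)$ is of exact order $\nu$ as $\nu\to\infty$.
\end{corollary}

\begin{proof}
The shell contains at least $cN^d$ lattice points, so $q(\theta^N)\lesssim N^{-d-2\alpha}$. Apply Theorems \ref{thm-global} and \ref{thm-lower}.
\end{proof}

\begin{remark}\rm
(i) Theorem \ref{thm-main} covers the noise carried by the modes $|k|=1$ alone, for which $\nu\to\infty$ makes the bound small. It also covers the regime of \cite{FGL}, where $\nu$ is fixed and $\|\theta\|_{\ell^\infty}\to0$. Proposition \ref{prop-H4} gives the exponential rate under the literal hypotheses of \cite[Theorem 1.4]{FGL}.

(ii) The event $G$ does not depend on $u_0$; only the null set on which a solution is left undefined does. For $F=0$ this gives the exchange of quantifiers asked about in \cite[Remark 1.7]{FGL}. Results on the solution operator of the inviscid equation appear in \cite{FGL2}.

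(iii) Condition (A) is necessary for a bound on $u$ which is uniform in $\nu$. If it fails, then for any $R$ there are $u_0\in\K$ and $t\in(0,T]$ with $|y(t)|>R$. Theorem \ref{thm-main}, applied to $\{u_0\}$ on $[0,t]$, gives $\P(\|u(t)\|>R)\to1$ as $\nu\to\infty$.

(iv) Optimality is claimed in the sense of Corollary \ref{cor}. For an individual $\theta$ of infinite support, such as a power law, our two bounds do not match. We prove no lower bound for \eqref{KS} or \eqref{KSE}.
\end{remark}

\begin{remark}\rm
Several ingredients come from earlier work. The closed equation for the energy spectrum is in \cite{Gal}. Luo, Tang and Zhao \cite{LTZ} deduced mixing from it by a discrete Poincar\'e inequality, with a rate proportional to $\sum_k\theta_k^2|k|^{-2}$. We use instead a finitely supported Lyapunov weight, which is uniform in $\theta$ and yields exponential tails. Comparison with the linear equation on short intervals is the strategy of \cite{KX,IXZ}, and time blocks are also used in \cite{KT}. The small ball estimate borrows the idea behind Shavgulidze's quasi-invariant measures on diffeomorphism groups \cite{Sha}: in suitable coordinates, composition with a smooth map is a smoothing perturbation of the identity. We construct such coordinates with Bony's paraproduct \cite{Bony}.
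\end{remark}

Section \ref{sec-ex} treats the examples. Theorems \ref{thm-main} and \ref{thm-global} are proved in Section \ref{sec-upper}, and Theorem \ref{thm-lower} in Section \ref{sec-lower}. The appendix extends the upper bound to the 3D Navier--Stokes model of \cite{FL} and to reaction--diffusion systems of arbitrary growth.

\section{Verification of the examples}\label{sec-ex}

\begin{proposition}
Theorem \ref{thm-global} applies to \eqref{KS}, \eqref{KSE} and \eqref{toy} for every bounded $\K\subset L^2$. It applies to \eqref{FKPP} for every bounded $\K$ with $\sup_{\K}\bar u_0<1$.
\end{proposition}

\begin{proof}
\emph{Verification of} (H1)--(H3). For \eqref{FKPP} and \eqref{KSE} see \cite[Sections 2.2 and 2.3]{FGL}. For \eqref{KS}, the three conditions follow by interpolation from the estimate
\[\|F(u)-F(v)\|_{H^{-1}}\lesssim\|u-v\|\big(\|u\|_{H^{3/4}}+\|v\|_{H^{3/4}}\big)\]
of \cite[Section 2.1]{FGL}, which does not require zero mean. For \eqref{toy} they follow from $\|F(u)-F(v)\|\le\|u-v\|(\|u\|+\|v\|)$.

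\emph{Verification of} (B1). We have $f(y)=y^2-y$ for \eqref{FKPP}, and $f=0$ in the other cases. Put $v=u^\circ$. For the first three models, Sobolev embeddings give respectively
\begin{align*}
\|F(u)\|_{H^{-1}}&\le\|u\|\,\|\nabla(-\Delta)^{-1}v\|_{L^\infty}\lesssim\|u\|\,\|\nabla v\|,\\
\|(2\bar u-1)v+v^2\|_{H^{-1}}&\lesssim(1+\|u\|)\|\nabla v\|,\\
\|F(u)\|_{H^{-2}}&\lesssim\|v\|+\|\nabla v\|^2\lesssim(1+\|u\|)\|\Delta v\| .
\end{align*}
The case \eqref{toy} is immediate.

\emph{Verification of} (B2). This is trivial when $f=0$. For \eqref{FKPP}, let $y(0)\in[-R,m_0]$ with $0<m_0<1$, and take $\gamma<1-m_0$. Since $f\ge0$ on $(-\infty,0]$ and $f\le0$ on $[0,1]$, the solution stays in $[-R-\gamma,m_0+\gamma]$.
\end{proof}

If $m_0=\sup_\K\bar u_0>1$ in \eqref{FKPP}, then (A) holds exactly for $T<\log\frac{m_0}{m_0-1}$. This range cannot be enlarged, because $\frac{\d}{\d t}\bar u\ge\bar u^2-\bar u$ for every realization of the noise.

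\section{Proofs of the upper bounds}\label{sec-upper}

Unless stated otherwise, constants are independent of $\nu$, $\theta$ and $u_0\in\K$. Let $\Pi_k$ be the orthogonal projection onto $k^\perp$. By the symmetries of the lattice,
\begin{equation}\label{iso}
\text{the average of $|\Pi_kl|^2$ over any lattice sphere $\{|k|=r\}$ equals }|l|^2/C_d .
\end{equation}
Hence the It\^o form of \eqref{SPDE} contains the additional drift $\nu\Delta u$.

We recall the following from \cite[Remark 3.5 and Proposition 3.6]{FGL}. Multiply $F(u)$ by $g_R(\|u\|_{H^{-\delta_0}})$, where $\delta_0>0$ is small and $g_R$ is a Lipschitz cut-off equal to $1$ on $[0,R]$ and to $0$ beyond $R+1$. Then, under (H1)--(H3), the equation has a pathwise unique strong solution. Its norm in $C([0,T];L^2)\cap L^2(0,T;H^\alpha)$ has a deterministic bound which is uniform in $\theta$ and in $u_0\in\K$. Letting $R\to\infty$ defines the maximal solution, and $\|u(t)\|$ is unbounded on $[0,\tau)$ if $\tau<\infty$.

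As in the proof of that proposition, if $z\in L^2_tH^\alpha$ solves $\d z=(-\Lambda^{2\alpha}z+g)\d t+\circ\,\d\eta\cdot\nabla z$ with an adapted $g\in L^2_tH^{-\alpha}$, then It\^o's formula gives
\begin{equation}\label{energy}
\frac{\d}{\d t}\|z\|^2=-2\|\Lambda^\alpha z\|^2+2\<g,z\>,\qquad\frac{\d}{\d t}\bar z=\bar g .
\end{equation}
The martingale part of the Fourier coefficient $\hat z_l$ is
\[M_l=2\pi{\rm i}\sqrt{C_d\nu}\sum_{k,i}\theta_k(a_{k,i}\cdot l)\int_0^\cdot\hat z_{l-k}\,\d W^{k,i}.\]
We have $M_0=0$, and for $l\ne0$,
\begin{equation}\label{QV}
\frac{\d}{\d t}[M_l,M_l^*]=8\pi^2C_d\nu\sum_k\theta_k^2|\Pi_kl|^2|\hat z_{l-k}|^2\le C|l|^{2+2\alpha}\,\nu\,q(\theta)\,\|\Lambda^\alpha z\|^2 .
\end{equation}
Indeed, the term $k=l$ vanishes, and for the other terms $\theta_k^2\le q(\theta)|k|^{2\alpha}$ and $|k|\le2|l||l-k|$.

\subsection{The linear equation}

For bounded $w:\Z^d\to\R$ define
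\[
\L w(l)=\sum_k\theta_k^2|\Pi_kl|^2\big(w(l+k)-w(l)\big).
\]

\begin{lemma}\label{lem-weight}
For every $\delta>0$ there is $L$ such that, for every $\theta\in\Theta$, some $w:\Z^d\to[0,L]$ supported in $\{|l|\le L\}$ satisfies
\[\L w(l)\le-1+\delta|l|^2\qquad\text{for all }l\in\Z^d_0 .\]
\end{lemma}

\begin{proof}
Let $\chi(x)=(1-|x|^2)_+^3$ and $D(x,z)=\frac12\big(\chi(x+z)+\chi(x-z)\big)-\chi(x)$. Then $|D(x,z)|\le C(1\wedge|z|^2)$. Choose $r\in(0,1/2)$ such that $\nabla^2\chi\le-2I$ on $\{|x|\le2r\}$, and put $c_0=r/4$. If $|x|\le c_0$, then
\[D(x,z)\le-c(1\wedge|z|^2).\]
For $|z|\le r$ this follows from concavity, and for $|z|>r$ from $|x\pm z|\ge3c_0$.

For $K\ge1$ set
\[w_K(l)=\chi(l/K),\qquad a(K)=\sum_k\theta_k^2\big(1\wedge|k/K|^2\big)\ge K^{-2}.\]
Pairing $k$ with $-k$ gives $\L w_K(l)=\sum_k\theta_k^2|\Pi_kl|^2D(l/K,k/K)$. We claim that
\begin{equation}\label{wK}
\frac{\L w_K(l)}{a(K)}\le\begin{cases}-c_1|l|^2,&|l|\le c_0K,\\ CK^2,&|l|>c_0K.\end{cases}
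\end{equation}
For $|l|\le2K$ this follows from the bounds on $D$ and \eqref{iso}. If $|l|>2K$, only those $k$ with $|l+k|\le K$ contribute to the sum defining $\L w_K(l)$. They satisfy $|k|\ge K$ and $|\Pi_kl|=|\Pi_k(l+k)|\le K$, so the sum is at most $K^2a(K)$.

Now average over scales:
\[w=\frac2{c_1J}\sum_{j=1}^J\frac{w_{2^j}}{a(2^j)} .\]
The positive contributions in \eqref{wK} form a geometric series, and so
\[\L w(l)\le|l|^2\Big(\frac CJ-\frac2J\,\#\{1\le j\le J:c_02^j\ge|l|\}\Big).\]
Take $J=J(\delta)$ so large that $C/J\le\delta/2$ and that the cardinality is at least $J/2$ whenever $|l|^2\le2/\delta$. The assertion follows for these $l$. For the remaining ones, $\L w(l)\le\delta|l|^2/2\le-1+\delta|l|^2$. Finally, $w$ is supported in $\{|l|\le2^J\}$ and bounded by $2\cdot4^J/c_1$.
\end{proof}

Let $L^2_0$ be the space of mean zero functions, and let $S_{s,t}$ be the solution operator on $L^2_0$ of \eqref{SPDE} with $F=0$. It is first defined on rational combinations of a real trigonometric basis, and by \eqref{energy} it extends to a random linear contraction. It is a measurable function of the increments of $W$ on $[s,t]$, and this function depends only on $t-s$. Approximation by simple random variables shows that the solution starting at time $s$ from an $\mathcal F_s$-measurable $\xi$ equals $S_{s,t}\xi$ at time $t$, almost surely. Since the operator acts componentwise, we may take $u$ scalar in the next statement.

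\begin{proposition}\label{prop-linear}
For all $h,\delta>0$ there are $\nu_0,c>0$ such that
\[\P\big(\|S_{0,h}\|_{L^2_0\to L^2_0}>\delta\big)\le e^{-c\nu/q(\theta)}\qquad\text{for all }\nu\ge\nu_0,\ \theta\in\Theta .\]
\end{proposition}

Since $q(\theta)\le1$, a constant factor in front of such a bound can be absorbed by changing $c$ and $\nu_0$. We do so without further comment.

\begin{proof}
\textbf{Step 1} (one initial datum). Let $z(t)=S_{0,t}z_0$ with $\|z_0\|=1$. Then $\|z\|$ is nonincreasing and $\int_0^\infty\|\Lambda^\alpha z\|^2\d t\le1/2$. Fix $\gamma>0$, take $w$ and $L$ from Lemma \ref{lem-weight} with $h\gamma^2$ in place of $\delta$, and put $\Phi=\sum_lw(l)|\hat z_l|^2$. It\^o's formula, \eqref{iso} and the identity in \eqref{QV} yield
\begin{equation}\label{Phi}
\d\Phi=-2\sum_lw(l)|2\pi l|^{2\alpha}|\hat z_l|^2\d t+8\pi^2C_d\nu\sum_l\L w(l)|\hat z_l|^2\d t+\d Z,
\end{equation}
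where $\d Z=2\,{\rm Re}\sum_lw(l)\hat z_l^*\d M_l$. By \eqref{QV}, $[Z]_\infty\le C_L\nu q(\theta)$ almost surely. On the event $\{\|z(h)\|>\gamma\}$ we obtain
\[0\le\Phi(h)\le L+8\pi^2C_d\nu\big(-h\gamma^2+\tfrac12h\gamma^2\big)+Z_h .\]
If $\nu\ge L/(h\gamma^2)$, this forces $Z_h\ge\nu h\gamma^2$. The exponential martingale inequality gives
\begin{equation}\label{single}
\P(\|z(h)\|>\gamma)\le\exp\Big(-\frac{h^2\gamma^4\,\nu}{2C_L\,q(\theta)}\Big).
\end{equation}

\textbf{Step 2} (all initial data). Since $h$ is arbitrary, it suffices to estimate $S_{0,2h}$. Choose $K$ with $K^{-\alpha}h^{-1/2}\le\delta/2$. Let $b_1,\dots,b_n$ be a real orthonormal basis for the modes $0<|l|\le K$, and put $\gamma=\delta/(2\sqrt n)$. Call $s\in[0,h]$ bad if $\max_i\|S_{s,s+h}b_i\|>\gamma$. By \eqref{single}, Fubini's theorem and Markov's inequality, the bad times have measure at most $h/2$ outside an event of probability $2ne^{-c\nu/q(\theta)}$.

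Work outside this event, and let $z_0$ range over a countable dense subset of the unit sphere. Almost surely, $z(s+h)=S_{s,s+h}z(s)$ for almost every $s$. Among these times there is one which is not bad and has $\|\Lambda^\alpha z(s)\|^2\le1/h$. Splitting $z(s)$ at frequency $K$, we find
\[\|z(2h)\|\le\|S_{s,s+h}z(s)\|\le\sqrt n\,\gamma+K^{-\alpha}h^{-1/2}\le\delta.\qedhere\]
\end{proof}

\subsection{The nonlinear equation}

Given an interval $I=[a,a+r]$ and $n\ge1$, put $h=r/n$, $t_j=a+jh$ and
\[G(I,n)=\big\{\|S_{t_j,t_{j+1}}\|^2_{L^2_0\to L^2_0}\le1/n\ \text{ for }0\le j<n\big\}.\]
By Proposition \ref{prop-linear} this event satisfies \eqref{bound}, with $c$ and $\nu_0$ depending on $r$ and $n$. From now on $u$ solves \eqref{SPDE} and $v=u^\circ$.

\begin{lemma}\label{lem-time}
Almost surely on $G(I,n)$, for all $b\in I$ with $b<\tau$,
\[\int_a^b\|v\|^2\d t\le\frac{C_\alpha r}{n}\Big(\sup_{[a,b]}\|v\|^2+\int_a^b\|F(u)^\circ\|_{H^{-\alpha}}^2\d t\Big).\]
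\end{lemma}

\begin{proof}
Let $z_j$ be the linear solution starting from $v(t_j){\bf 1}_{\{t_j<\tau\}}$ at time $t_j$. By \eqref{energy} and Young's inequality, $\|v(t)-z_j(t)\|^2\le C\int_{t_j}^t\|F(u)^\circ\|_{H^{-\alpha}}^2\d s$ for $t_j\le t<\tau$. Hence, for $t\in[t_{j+1},t_{j+2}]$ with $t\le b$,
\[\|v(t)\|^2\le\frac2n\|v(t_j)\|^2+2C\int_{a\vee(t-2h)}^t\|F(u)^\circ\|_{H^{-\alpha}}^2\d s .\]
Integrate in $t$, and bound the contribution of $[a,a+h]$ by $h\sup\|v\|^2$.
\end{proof}

Recall that $\|v\|^2=\|u\|^2-|\bar u|^2$. By \eqref{energy}, (H1), (H2) and Young's inequality, for each $R$ there is $A$ such that, as long as $\|u\|\le R$,
\begin{equation}\label{apriori}
\frac{\d}{\d t}\|u\|^2\le A,\qquad\frac{\d}{\d t}\|v\|^2+\|\Lambda^\alpha v\|^2\le A,\qquad\|F(u)\|_{H^{-\alpha}}^2\le A\big(1+\|\Lambda^\alpha v\|^2\big).
\end{equation}
Moreover, the mean satisfies
\begin{equation}\label{mean}
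\frac{\d}{\d t}\bar u=f(\bar u)+g(u),\qquad g(u)=\overline{F(u)}-f(\bar u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume $\delta\le1$. Let $R_0$ bound $\|u_0\|$ and $\sup_{[0,T]}|y|$ over $\K$. Put $R=R_0+2$ and $\sigma=T\wedge\inf\{t:\|u(t)\|\ge R\}$, so that $\sigma<\tau$. We take $G=G([0,T],n)$ with $n$ to be chosen. On $G$, Lemma \ref{lem-time} and \eqref{apriori} give
\begin{equation}\label{small}
\int_0^\sigma\|\Lambda^\alpha v\|^2\d t\le C,\qquad\int_0^\sigma\|v\|^2\d t\le C/n .
\end{equation}

For every $\gamma>0$ there is $C_\gamma$ such that
\[|g(u)|\le\gamma\big(1+\|\Lambda^\alpha v\|^2\big)+C_\gamma\|v\|^2\qquad\text{if }\|u\|\le R .\]
When $\|\Lambda^\alpha v\|$ exceeds some $M=M(\gamma)$, this follows from the linear growth in (H1). The remaining $u$ form a compact subset of $H^{\alpha'}$. There $g$ is continuous and vanishes when $v=0$, so $\|v\|$ is bounded below on the part where $|g|\ge\gamma$. This proves the inequality.

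By \eqref{small}, $\int_0^\sigma|g(u)|\,\d t$ is therefore as small as we wish when $n$ is large. The one-sided Lipschitz property of $f$ and Gronwall's lemma then give $|\bar u-y|\le\delta/2$ on $[0,\sigma]$.

Next fix $r\in(0,\delta]$ with $Ar\le\delta^2/8$. For $t\in[r,\sigma]$ and $n$ large, \eqref{apriori} and \eqref{small} imply
\[\|v(t)\|^2\le Ar+\frac1r\int_{t-r}^t\|v\|^2\d s\le\frac{\delta^2}4 .\]
Thus $\|u-y\|\le\delta$ on $[r,\sigma]$, while $\|u\|^2\le R_0^2+Ar$ on $[0,r\wedge\sigma]$. It follows that $\|u\|\le R_0+1$ on $[0,\sigma]$, and hence $\sigma=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Enlarge $R_0$ in (B2) so that it also bounds $\K$. Put $R=2R_0$ and $\sigma=\inf\{t:\|u(t)\|\ge R\}$.

\textbf{Step 1} (a homogeneous estimate). After enlarging $A$ we have, up to time $\sigma$,
\begin{equation}\label{hom}
\frac{\d}{\d t}\|v\|^2+\|\Lambda^\alpha v\|^2\le A\|v\|^2,\qquad\|F(u)^\circ\|_{H^{-\alpha}}\vee|g(u)|\le C_R\|\Lambda^\alpha v\| .
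\end{equation}
The second bound follows from (B1), which also shows that $F(\bar u)$ is a constant function. So (H3), applied to $u$ and $\bar u$, gives
\[2|\<F(u),v\>|\le C\|v\|^{\beta_3}\big(\|\Lambda^\alpha v\|^{\gamma_3}+\|\Lambda^\alpha v\|^2\big).\]
Since $\beta_3\ge2-\gamma_3>0$, the right-hand side is at most $\|\Lambda^\alpha v\|^2+C\|v\|^2$ when $\|v\|$ is below some $r_0>0$. When $\|v\|\ge r_0$, the first bound in \eqref{hom} follows from \eqref{apriori}.

\textbf{Step 2} (one block). Choose $r>0$ such that $e^{Ar}\le2$, $e^{2\lambda r}\le2$ and $5C_RR_0\sqrt r\le\gamma$. Put $I_j=[jr,(j+1)r]$ and $e_j=\|v(jr)\|^2$. On $I_j\cap[0,\sigma]$, both $\sup\|v\|^2$ and $\int\|\Lambda^\alpha v\|^2\d t$ are at most $2e_j$. If in addition $G(I_j,n)$ occurs and $(j+1)r\le\sigma$, then \eqref{hom} and Lemma \ref{lem-time} give
\[e_{j+1}\le\frac2r\int_{I_j}\|v\|^2\d t\le\frac Cn\,e_j\le\frac18\,e_j\]
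for a suitable $n$, which we now fix.

\textbf{Step 3} (all blocks). The events $G(I_j,n)$ are independent, and each fails with the same probability $p\le e^{-c\nu/q(\theta)}$. Let $G$ be the event that, for every $J\ge1$, at most $J/2$ of the first $J$ fail. For $\nu_0$ large, $\P(G^c)\le\sum_{J\ge1}2^Jp^{J/2}\le4\sqrt p$, which gives \eqref{bound}.

On $G$ we have $e_J\le(2/8)^{J/2}e_0=2^{-J}e_0$ whenever $Jr\le\sigma$. Hence $\|v(t)\|^2\le(2\wedge4e^{-2\lambda t})e_0$ up to time $\sigma$, and
\[\int_0^\sigma|g(u)|\,\d t\le C_R\sum_{J\ge0}\sqrt{2r\,2^{-J}e_0}\le5C_RR_0\sqrt r\le\gamma .\]
By \eqref{mean} and (B2), $|\bar u|\le R_0$. So $\|u\|^2\le3R_0^2<R^2$ up to time $\sigma$, and $\sigma=\tau=\infty$.
\end{proof}

Hypothesis (H4) of \cite{FGL} involves a single value of $\nu$, which need not exceed our $\nu_0$. For that value, \eqref{QV} still gives an exponential rate.

\begin{proposition}\label{prop-H4}
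Assume (H1)--(H3), and let $\K\subset L^2$ be convex, closed and bounded. Let $T,\nu>0$ be such that the solutions of $\partial_tu=-\Lambda^{2\alpha}u+\nu\Delta u+F(u)$, $u_0\in\K$, exist on $[0,T]$ and are uniformly bounded in $L^2$. Then there are $C,c>0$, depending also on $\nu$, such that
\[\sup_{u_0\in\K}\P(\tau\le T)\le Ce^{-c/q(\theta)}\qquad\text{for all }\theta\in\Theta .\]
\end{proposition}

\begin{proof}
Let $R-1$ bound the deterministic solutions, and consider the equation with cut-off $g_R$. We claim that there is $L$ with the following property. Suppose that a path $u$ starts in $\K$, obeys the deterministic energy bound recalled above, and satisfies the It\^o form of the equation with continuous functions $M_l$ in place of the martingales. If $\sup_{[0,T]}|M_l|\le1/L$ for all $|l|\le L$, then $\sup_{[0,T]}\|u\|_{H^{-\delta_0}}<R$.

Otherwise take a counterexample $u^L$ for each $L$. By (H1), $\hat u^L_l-M^L_l$ is bounded in $W^{1,2}(0,T)$ for each $l$. Along a subsequence every Fourier coefficient thus converges uniformly. By the energy bound, $u^L$ converges in $C([0,T];H^{-\delta_0})\cap L^2(0,T;H^{\alpha'})$. By (H1) and Vitali's theorem, $F(u^L)$ converges in $L^1(0,T;H^{-\alpha})$. The limit solves the deterministic equation with cut-off, and its initial datum lies in the weakly closed set $\K$. That equation has a unique solution \cite[Proposition 3.7]{FGL}, so the limit is bounded by $R-1$, a contradiction.

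Hence $\tau\le T$ implies $\sup_{[0,T]}|M_l|>1/L$ for some $|l|\le L$. By \eqref{QV}, $[M_l,M_l^*]_T\le Cq(\theta)$ for these $l$, and the exponential martingale inequality concludes the proof.
\end{proof}

\section{Proof of the lower bound}\label{sec-lower}

Split $\eta=\eta'+\eta''$ into the independent parts with $|k|\le N$ and $|k|>N$. Let $\varphi_t$ be the flow of $\d\varphi=-\circ\d\eta'(\varphi)$, lifted to $\R^d$. It consists of smooth volume preserving diffeomorphisms \cite{Kun}. We shall force blow-up by keeping $\varphi$ close to the identity. The obvious way is to keep the Brownian motions small, but their iterated integrals also move the flow. To obtain an exponent linear in $\nu$, we work directly on a space of diffeomorphisms.

\subsection{A small ball estimate for the flow}

\begin{proposition}\label{prop-ball}
For each integer $m\ge1$ there is $C=C(d,m)$ such that, for all $\nu,T>0$, $\theta\in\Theta$, $\eps\in(0,1]$ and integers $N\ge1$, the event
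\[E=\big\{\|D^j(\varphi_t^{-1}-\id)\|_{L^\infty}\le\eps N^{j-1}\ \text{ for }0\le j\le m,\ 0\le t\le T\big\}\]
satisfies $\P(E)\ge\exp(-C\nu TN^{d+2}\eps^{-2})$.
\end{proposition}

\begin{proof}
We may assume $\eta'\neq0$. The rescaled flow $\phi_t(x)=N\varphi_t(x/N)$ solves
\[\d\phi=\kappa\sum_a\sqrt{p_a}\,V_a(\phi)\circ\d B^a,\qquad\kappa^2\le C\nu N^2 .\]
Here $(p_a)$ is a finite probability vector and the $B^a$ are independent real Brownian motions. Each $V_a$ is an $N\Z^d$-periodic field $b\cos(\omega\cdot x)$ or $b\sin(\omega\cdot x)$, with $|b|=1$ and $|\omega|\le2\pi$. It suffices to show, for $\eps\le\eps_0(d,m)$, that
\begin{equation}\label{goal}
\P\Big(\sup_{t\le T}\|\phi_t^{-1}-\id\|_{C^m}\le C\eps\Big)\ge\exp\big(-C\kappa^2TN^d\eps^{-2}\big).
\end{equation}

Let $\mathcal C^r$ be the space of $N\Z^d$-periodic functions with the H\"older--Zygmund norm $\|\cdot\|_r$ of the whole space $\R^d$. With this convention no constant below depends on $N$. Fix $s\in\N+\frac14$ with $s>\max\{m,d+1\}$.

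\textbf{Step 1} (coordinates in which the fields are smoothing). Write Bony's decomposition as $gh=\pp_gh+\pp_hg+g\odot h$. For $r,r'>0$ one has \cite{Bony}
\begin{equation}\label{bony}
\begin{gathered}
\|\pp_gh\|_r\lesssim\|g\|_{L^\infty}\|h\|_r,\qquad\|g\odot h\|_{r+r'}\lesssim\|g\|_{r'}\|h\|_r,\\
\|(\pp_{g_1}\pp_{g_2}-\pp_{g_1g_2})h\|_{r+r'}\lesssim\|g_1\|_{r'}\|g_2\|_{r'}\|h\|_r .
\end{gathered}
\end{equation}
These operations commute with translations, and so preserve periodicity.

Let $V$ be one of the $V_a$. Its flow acts by composition on maps $\id+\xi$, $\xi\in\mathcal C^s$, according to $\dot\xi=V(\id+\xi)$. Put
\[A=DV(\id+\xi),\qquad \mathcal R(\xi)=V(\id+\xi)-\pp_A\xi .\]
Then $\mathcal R$ is analytic from $\mathcal C^s$ to $\mathcal C^{2s}$, with uniform bounds on bounded sets. To see this, let $\mathsf e=e^{{\rm i}\omega\cdot x}$ and $\zeta={\rm i}\omega\cdot\xi$. Then $\mathcal R$ is the real or imaginary part of $b\sum_n\mathcal R_n/n!$, where $\mathcal R_n=\mathsf e\zeta^n-n\pp_{\mathsf e\zeta^{n-1}}\zeta$. We have $\mathcal R_0=\mathsf e$ and
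\[\mathcal R_{n+1}=\pp_\zeta\mathcal R_n+\zeta\odot(\mathsf e\zeta^n)+n\big(\pp_\zeta\pp_{\mathsf e\zeta^{n-1}}-\pp_{\mathsf e\zeta^n}\big)\zeta .\]
By \eqref{bony} and induction, the homogeneous polynomials $\mathcal R_n$ satisfy $\|\mathcal R_n\|_{2s}\le C^{n+1}\|\zeta\|_s^n$, as required.

Now set
\[\Gamma=(I+D\xi)^{-1},\qquad\Psi(\xi)=\xi+\pp_{\Gamma-I}\,\xi .\]
The map $\Psi$ is analytic from a ball of $\mathcal C^s$ into $\mathcal C^s$, with $\Psi(0)=0$ and $D\Psi(0)=I$. It is therefore a diffeomorphism near $0$, with radii and bounds independent of $N$. Its derivative is
\[D\Psi(\xi)w=w+\pp_{\Gamma-I}w-\pp_{\Gamma(Dw)\Gamma}\,\xi .\]
For $w=V(\id+\xi)=\pp_A\xi+\mathcal R$ we have $(Dw)\Gamma=A$ by the chain rule, and hence
\begin{equation}\label{cancel}
D\Psi(\xi)\,V(\id+\xi)=\mathcal R+\pp_{\Gamma-I}\mathcal R+\big(\pp_{\Gamma-I}\pp_A-\pp_{(\Gamma-I)A}\big)\xi .
\end{equation}
By \eqref{bony} with $r'=s-1$, the right-hand side is analytic in $\xi$ with values in $\mathcal C^{2s-1}$. In the new coordinates the vector field has gained $s-1>d$ derivatives.

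Take a sufficiently regular, compactly supported wavelet basis on $\R^d$, normalized in $L^\infty$. Let $|\lambda|\ge0$ denote the level of the index $\lambda$. The coefficient map $g\mapsto(2^{r|\lambda|}g_\lambda)$ is an isomorphism of the H\"older space of order $r$ onto $\ell^\infty$, for $r=s$ and $r=2s-1$ \cite[Chapter 6]{Mey}. Periodic functions correspond to periodic coefficients. We keep one index from each period class, which leaves $O(N^d2^{jd})$ indices at level $j$.

In the coordinates $c_\lambda=2^{s|\lambda|}\Psi(\xi)_\lambda$, the equation $\dot\xi=V_a(\id+\xi)$ becomes $\dot c=X^a(c)$. The field $X^a$ is smooth on a ball $\{\|c\|_{\ell^\infty}<4\eps_0\}$, on which $\|\xi\|_s\le C\|c\|_{\ell^\infty}$. By \eqref{cancel},
\begin{equation}\label{X}
|X^a_\lambda(c)|+\|DX^a_\lambda(c)\|_{(\ell^\infty)^*}\le C2^{-(s-1)|\lambda|},\qquad\sum_\lambda2^{-(s-1)|\lambda|}\le CN^d .
\end{equation}

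\textbf{Step 2} (a Dirichlet energy bounded uniformly in the dimension). Fix $J$, and consider the finite dimensional subspace where $c_\lambda=0$ for $|\lambda|>J$. Let $Q$ be the cube $\{\|c\|_{\ell^\infty}\le\eps\}$ in it. Project $X^a$ onto this subspace, and multiply it by a smooth cut-off equal to $1$ on $3Q$ and supported in the interior of $4Q$. Call the result $X$, and its flow $\Xi^a_t$. The operators
\[U^a_tg=(g\circ\Xi^a_t)\,(\det D\Xi^a_t)^{1/2}\]
form a unitary group on $L^2(\d c)$, with generator $\mathcal A_a=X\cdot\nabla+\frac12{\rm div}X$.

Let $\rho=e^{-H}$ be the probability density on $Q$ proportional to $\prod_\lambda\cos^4(\pi c_\lambda/2\eps)$. Extended by zero, $\sqrt\rho$ is of class $C^1$. The Hessian of $H$ is diagonal, with nonnegative entries and $\int\partial_\lambda^2H\,\rho\,\d c=C\eps^{-2}$. Two integrations by parts, in which the boundary terms vanish, give
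\begin{align*}
4\|\mathcal A_a\sqrt\rho\|_{L^2(\d c)}^2&=\int_Q({\rm div}X-X\cdot\nabla H)^2\rho\,\d c\\
&=\int_Q\Big(\sum_{\lambda,\mu}\partial_\mu X_\lambda\,\partial_\lambda X_\mu+\sum_\lambda X_\lambda^2\,\partial_\lambda^2H\Big)\rho\,\d c .
\end{align*}
By \eqref{X}, $|\partial_\lambda X_\mu|\le C$ and $\sum_\mu|\partial_\mu X_\lambda|\le C2^{-(s-1)|\lambda|}$ on $Q$. Therefore, uniformly in $J$ and $a$,
\begin{equation}\label{fisher}
\|\mathcal A_a\sqrt\rho\|_{L^2(\d c)}^2\le\mathcal E:=CN^d\eps^{-2} .
\end{equation}

\textbf{Step 3} (a random walk). Let $n$ be large and even, and put $h=\kappa\sqrt{T/n}$. Take independent indices $a_1,\dots,a_n$ with law $(p_a)$ and, independently, times $h_1,\dots,h_n$ which are independent and uniform on $\{-h,h\}$. Write $U_i=U^{a_i}_{h_i}$. The operator $\mathsf K={\bf 1}_Q\,\E[U_1]\,{\bf 1}_Q$ is self-adjoint, and by \eqref{fisher},
\[\<\sqrt\rho,\mathsf K\sqrt\rho\>=1-\tfrac12\E\|U_1\sqrt\rho-\sqrt\rho\|^2_{L^2(\d c)}\ge1-\tfrac12h^2\mathcal E .\]
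Jensen's inequality for the spectral measure gives
\begin{equation}\label{walk}
\E\big\<\sqrt\rho,{\bf 1}_QU_1{\bf 1}_Q\cdots U_n{\bf 1}_Q\sqrt\rho\big\>=\<\sqrt\rho,\mathsf K^n\sqrt\rho\>\ge\Big(1-\frac{\kappa^2T\mathcal E}{2n}\Big)^n .
\end{equation}
The inner product on the left is at most $1$. It vanishes unless some point of $Q$ has all its successive images under $\Xi^{a_1}_{h_1},\dots,\Xi^{a_n}_{h_n}$ in $Q$. So such a point exists with probability at least the right-hand side of \eqref{walk}.

The fields are bounded in $\ell^\infty$ uniformly in $J$. For $n$ large, the trajectory of this point thus stays in $2Q$ between the steps as well. For fixed $n$, now choose $J$ large. By \eqref{X}, the $X^a$ are Lipschitz in $\ell^\infty$ and the projection error is $O(2^{-(s-1)J})$. By Gronwall's lemma, the trajectory of the same point under the full fields stays in $\{\|c\|_{\ell^\infty}\le3\eps\}$.

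Let $\phi^n_i=\exp(h_iV_{a_i})\circ\dots\circ\exp(h_1V_{a_1})$. In the original variables we have found $\xi_0,\dots,\xi_n$ with $\phi^n_i\circ(\id+\xi_0)=\id+\xi_i$ and $\|\xi_i\|_s\le C\eps$. Hence, with at least the probability in \eqref{walk}, all the $\phi_i^n$ belong to
\[\mathcal B=\big\{(\id+\xi)\circ(\id+\xi')^{-1}:\ \|\xi\|_s,\|\xi'\|_s\le C\eps\big\}.\]
For $\eps_0$ small, this set is compact for uniform convergence and invariant under inversion, and its elements are within $C\eps$ of the identity in $C^m$.

\textbf{Step 4} (passage to the limit). Let $(x_j)$ be dense in $\R^d$. For fixed $\ell$, the Markov chain $(\phi^n_{\lfloor nt/T\rfloor}(x_j))_{j\le\ell}$ converges in law on $[0,T]$ to $(\phi_t(x_j))_{j\le\ell}$. Indeed, its jumps tend uniformly to zero and its rescaled generator converges to $\frac{\kappa^2}2\sum_ap_a\big(\sum_jV_a(x_j)\cdot\nabla_{x_j}\big)^2$; see \cite[Section 11.2]{SV}.

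The set $\{(\beta(x_j))_{j\le\ell}:\beta\in\mathcal B\}$ is closed. By the portmanteau theorem, the limit process stays in it on $[0,T]$ with probability at least $e^{-\kappa^2T\mathcal E/2}$. These events decrease in $\ell$. On their intersection, $\phi_t\in\mathcal B$ for all $t\le T$, because $\mathcal B$ is compact. This proves \eqref{goal}.
\end{proof}

\subsection{Blow-up when the flow stays near the identity}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Put $\nu''=\nu\sum_{|k|>N}\theta_k^2\le1$. Let $E$ be the event of Proposition \ref{prop-ball} with $m=\lceil\alpha\rceil$ and $\eps=N^{1-\alpha}$. If $N=0$, take $\varphi_t=\id$ and let $E$ be the whole probability space. Then $\P(E)\ge\exp(-C\nu TN^{d+2\alpha})$, and $E$ depends only on $\eta'$. It remains to choose $u_0$ so that $\P(\tau<T\mid\eta')\ge1/2$ on $E$.

For a smooth function $p$, the process $p_t=p\circ\varphi_t^{-1}$ solves $\d p_t=\circ\,\d\eta'\cdot\nabla p_t$. Suppose that $g\in L^2_tH^1$ solves $\d g=b\,\d t+\circ\,\d\eta\cdot\nabla g$ in the sense of distributions. In It\^o's product rule all the terms coming from $\eta'$ cancel, and we are left with
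\begin{equation}\label{pair}
\begin{aligned}
\d\<g,p_t\>&=\big[\<b,p_t\>-\nu''\<\nabla g,\nabla p_t\>\big]\d t+\d M,\\
\d[M]&=2C_d\nu\sum_{|k|>N,\,i}\theta_k^2\,|\<\sigma_{k,i}\cdot\nabla g,p_t\>|^2\d t .
\end{aligned}
\end{equation}
Here $M$ is a stochastic integral with respect to $\eta''$. By independence, it remains a local martingale conditionally on the whole path of $\eta'$.

\textbf{Case I} (the nonlinearity \eqref{toy}). Let $\psi=\sqrt2\cos(2\pi x_1)$, $z(t)=S_{0,t}\psi$ and $u_0=K\psi$. The solution is
\[u(t)=\frac{Kz(t)}{1-K\int_0^t\|z\|\,\d s}.\]
With $\zeta=\varphi_t^{-1}-\id$ we have $\psi_t-\psi=\int_0^1\nabla\psi(\id+r\zeta)\cdot\zeta\,\d r$. On $E$ this gives $\|\psi_t-\psi\|_{C^j}\lesssim\eps N^{j-1}$ for $0\le j\le m$. By interpolation, $\|\psi_t\|_{H^\alpha}\lesssim1+\eps N^{\alpha-1}\lesssim1$ for $t\le T$.

Apply \eqref{pair} to $g=z$ and $p=\psi$, and recall that $\|z\|\le1$ and $\int_0^\infty\|\Lambda^\alpha z\|^2\d t\le1/2$. Integrating by parts in $[M]$, we find on $E$
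\[\|z(t)\|\ge\<z(t),\psi_t\>\ge1-C\sqrt t+M_t,\qquad[M]_t\le Ct .\]
By Chebyshev's inequality there is $t_0=t_0(d,\alpha,T)\in(0,T]$ such that $\|z(t_0)\|\ge1/2$ with conditional probability at least $1/2$. Since $\|z\|$ is nonincreasing, the choice $K=3/t_0$ then gives $\tau<t_0$.

\textbf{Case II} (the Fisher--KPP equation, $d=3$). We test a logarithm of the solution against a square, a classical device (see e.g. \cite{BG}). Let $\psi=r^{-3/2}\psi_*(x/r)$, where $\psi_*$ is a fixed smooth bump with $\|\psi_*\|=1$ and $r$ is small. Take $u_0=\psi^2/2$, which has mean $1/2$.

If $\beta\in C^2(\R)$ has bounded first and second derivatives, mollification in space and It\^o's formula give, on $[0,\tau)$,
\[\d\beta(u)=\big[\Delta\beta(u)-\beta''(u)|\nabla u|^2+\beta'(u)(u^2-u)\big]\d t+\circ\,\d\eta\cdot\nabla\beta(u).\]
First take $\beta\ge0$ convex and vanishing exactly on $[0,\infty)$. Then $\int\beta(u)\,\d x$ is nonincreasing, so $u\ge0$. We may therefore take $g=\log(1+u)$, whose drift is
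\[b=\Delta g+|\nabla g|^2+\frac{u^2-u}{1+u}\ge\Delta g+|\nabla g|^2+e^g-3 .\]

Put $Y=\<g,\psi_t^2\>$ and $\mathcal D=\int|\nabla g|^2\psi_t^2\,\d x$. The function $\psi_t^2$ is a probability density. The Cauchy--Schwarz inequality and \eqref{iso} give
\[\d[M]\le2\mathcal D\,\d t,\qquad(1+\nu'')|\<\nabla g,\nabla\psi_t^2\>|\le\tfrac12\mathcal D+8\|\nabla\psi_t\|^2 .\]
On $E$ we have $\|\nabla\psi_t\|\le C/r$. So \eqref{pair} and Jensen's inequality imply, for $t<\tau\wedge T$,
\[Y_t\ge Y_0+\int_0^t\big(e^{Y_s}-C_1r^{-2}\big)\d s+M_t+\tfrac14[M]_t .\]
By the maximal inequality for $\exp(-\frac12M-\frac18[M])$, the process $M+\frac14[M]$ stays above $-2$ with conditional probability at least $1-e^{-1}>1/2$. On that event,
\[Y_t\ge Z_t:=Y_0-2+\int_0^t\big(e^{Y_s}-C_1r^{-2}\big)\d s,\qquad\text{so that}\qquad\dot Z\ge e^Z-C_1r^{-2}.\]
Now $Y_0\ge\int\psi^2\log(\psi^2/2)\,\d x$, which gives $e^{Z_0}\ge cr^{-3}$. Fix $r$ so small that $cr^{-3}>\max\{2C_1r^{-2},2/T\}$. Then $\dot Z\ge e^Z/2$, and $Z$ cannot remain finite up to time $2e^{-Z_0}<T$. Since $Y$ is continuous on $[0,\tau)$, we conclude that $\tau<T$.
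\end{proof}

\section{Appendix - Two further models}

In this appendix $\alpha=1$ and $\theta\in\Theta$ has finite support.

Flandoli and Luo \cite{FL} studied the 3D Navier--Stokes equations in the vorticity form
\begin{equation}\label{NS}
\d\xi=\big[\Delta\xi+\xi\cdot\nabla U-U\cdot\nabla\xi\big]\d t+\mathbf P(\circ\,\d\eta\cdot\nabla\xi),\qquad U={\rm curl}^{-1}\xi ,
\end{equation}
where $\mathbf P$ is the Leray projection. They proved well posedness with a cut-off for divergence free data in $L^2_0$, which yields a unique maximal solution. They obtained global existence with high probability for noise on sufficiently high modes. The next result shows that high modes are not needed: the six wave vectors with $|k|=1$ suffice.

\begin{theorem}
The conclusion of Theorem \ref{thm-global} holds for \eqref{NS}, for every bounded set $\K\subset L^2_0(\T^3;\R^3)$ of divergence free fields and all finitely supported $\theta\in\Theta$.
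\end{theorem}

\begin{proof}
The projected transport operators are skew-symmetric on divergence free fields, so \eqref{energy} still holds. In $M_l$, the coefficient $\hat z_{l-k}$ is replaced by $\Pi_l\hat z_{l-k}$, so the inequality in \eqref{QV} persists. The It\^o corrector acts on $\hat z_l$ as $-4\pi^2C_3\nu\sum_k\theta_k^2|\Pi_kl|^2\Pi_l\Pi_{l+k}$. Therefore \eqref{Phi} holds with $\L w(l)$ replaced by
\[\L_bw(l)=\sum_k\theta_k^2|\Pi_kl|^2\,\pi_+\big(w(l+k)-w(l)\big),\qquad\pi_\pm=|\Pi_{l\pm k}b|^2=1-\frac{|k\cdot b|^2}{|l\pm k|^2}.\]
Here $b=\hat z_l/|\hat z_l|$ is orthogonal to $l$, and the terms with $k$ parallel to $l$ vanish.

We check \eqref{wK} for $\L_b$. After pairing $k$ with $-k$, the factor $D(l/K,k/K)$ becomes
\[\tfrac12(\pi_++\pi_-)D(l/K,k/K)+\tfrac14(\pi_+-\pi_-)\big(w_K(l+k)-w_K(l-k)\big).\]
The second term is nonpositive, because $w_K$ is radially nonincreasing. Since $0\le\pi_\pm\le1$, the second bound in \eqref{wK} follows as before. Since $\max_\pm|l\pm k|\ge|k|$, we also have
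\[|\Pi_kl|^2(\pi_++\pi_-)\ge|l|^2\Big(1-\frac{(k\cdot l)^2}{|k|^2|l|^2}-\frac{|k\cdot b|^2}{|k|^2}\Big).\]
The right-hand side has average $|l|^2/3$ on each lattice sphere, which gives the first bound in \eqref{wK}, uniformly in $b$. Thus Lemma \ref{lem-weight}, Proposition \ref{prop-linear} and Lemma \ref{lem-time} carry over.

The nonlinearity $F(\xi)={\rm curl}(U\times\xi)$ has zero mean and satisfies
\[\|F(\xi)\|_{H^{-1}}\lesssim\|\xi\|\,\|\nabla\xi\|,\qquad|\<F(\xi),\xi\>|\lesssim\|\xi\|_{L^3}^3\lesssim\|\xi\|^{3/2}\|\nabla\xi\|^{3/2}.\]
These bounds give \eqref{hom} with $v=\xi$ and $g=0$. Steps 2 and 3 of the proof of Theorem \ref{thm-global} apply unchanged.
\end{proof}

For pointwise nonlinearities and bounded data, (H1)--(H3) can be dropped. Consider the system
\begin{equation}\label{RD}
\d u_i=\big[D_i\Delta u_i+f_i(u)\big]\d t+\circ\,\d\eta\cdot\nabla u_i,\qquad D_i>0,\quad1\le i\le\ell .
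\end{equation}
It was studied through the scaling limit in \cite{A1,AKT}, for $f$ of polynomial growth with a mass or entropy structure. Composition with the flow $\varphi$ of the whole noise turns \eqref{RD} into a parabolic system in divergence form with spatially smooth random coefficients. We solve it pathwise in $L^\infty$.

\begin{theorem}
Let $f:\R^\ell\to\R^\ell$ be locally Lipschitz, and let $\K$ be bounded in $L^\infty$ and satisfy (A). Then the conclusion of Theorem \ref{thm-main} holds for \eqref{RD} and all finitely supported $\theta\in\Theta$, with $L^\infty$ in place of $L^2$.
\end{theorem}

\begin{proof}
Let $S^i_{s,t}$ be the linear evolution with diffusivity $D_i$. It contracts $L^1$ and $L^\infty$, as does its adjoint, and both satisfy the energy identity. Nash's inequality and duality then give $\|S^i_{s,t}\|_{L^2_0\to L^\infty}\le C(t-s)^{-d/4}$, with $C$ independent of the noise. Fix a small $h>0$. Apply Proposition \ref{prop-linear}, after a time change, on the first half of each interval $[jh,(j+1)h]$, and the last estimate on the second half. We obtain an event $G$ satisfying \eqref{bound} on which all the $S^i_{jh,(j+1)h}$, $j\le T/h$, have norm at most $h$ on mean zero functions in $L^\infty$.

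Let $R_0$ bound $\K$ and the solutions of \eqref{ODE} in the maximum norm. Work on $G$, up to time $T$ and as long as $\|u\|_{L^\infty}\le R_0+1$. Duhamel's formula gives $\|u(t)\|_{L^\infty}\le R_0+Ch$ for $t\le h$. Applied from time $jh$, it gives $\|u^\circ(t)\|_{L^\infty}\le Ch$ for $t\in[(j+1)h,(j+2)h]$. Hence $\bar u$ solves \eqref{ODE} up to an error of size $Ch$ in $L^1$ in time, and $|\bar u-y|\le Ch$. For $h$ small the level $R_0+1$ is not reached, and the assertion follows.
\end{proof}

\end{document}
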